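\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries Euler integrals and Muttalib--Borodin ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Forrester and Ipsen used Selberg-type integrals of Jack polynomials to find the normalisations and biorthogonal polynomials of the Laguerre, Jacobi and Jacobi prime Muttalib--Borodin ensembles. We derive their results, including the multi-parameter and full-line versions, from Euler's gamma and beta integrals, treating the three weights at once. One Vandermonde determinant gives the normalisation as a function of a list of real exponents. Deleting an exponent from the list gives one family of biorthogonal polynomials. Adjoining an exponent gives the other family and the biorthogonality constants.
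\end{abstract}

\section{Introduction}

\subsection{The problem and an outline of the results}

For $\x=(x_0,\dots,x_{N-1})$ write $\x^\theta=(x_0^\theta,\dots,x_{N-1}^\theta)$ and
$\Delta(\x)=\prod_{i<j}(x_j-x_i)=\det[x_l^\nu]_{l,\nu=0}^{N-1}$.
The Muttalib--Borodin ensemble with parameter $\theta>0$ and weight $w$ is the probability density function (PDF)
\begin{equation}\label{MB}
\frac1{Z_N}\,\Delta(\x)\,\Delta(\x^\theta)\prod_{l=0}^{N-1}w(x_l),\qquad x_l>0.
\end{equation}
The classical weights are $w(x)=x^au(x)$, with $a>-1$ and $u$ taken from the table below. Its last two columns define auxiliary functions which carry all the differences between the three cases.
\begin{equation}\label{table}
\begin{array}{l|llll}
 & u(x) & \text{support} & \sigma(x) & g(t)\\ \hline
\text{Laguerre} & e^{-x} & (0,\infty) & 1 & 1\\
\text{Jacobi }(b>-1) & (1-x)^b & (0,1) & 1-x & \Gamma(b+1+t)\\
\text{Jacobi prime} & (1+x)^{-\beta} & (0,\infty) & 1+x & 1/\Gamma(\beta-t)
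\end{array}
\end{equation}
In convergence conditions, $\beta$ is to be read as $+\infty$ in the Laguerre and Jacobi cases.

For these weights (\ref{MB}) is the special case $\gamma_l=a+\theta l$ of the multi-parameter ensemble
\begin{equation}\label{multi}
\frac1{Z_N(\gamma)}\,\Delta(\x)\det[x_l^{\gamma_i}]_{i,l=0}^{N-1}\prod_{l=0}^{N-1}u(x_l),
\end{equation}
where $\gamma=(\gamma_0,\dots,\gamma_{N-1})$ is a list of distinct real exponents. Two families of monic polynomials are defined by the averages
\begin{equation}\label{pq}
p_k(x)=\E\prod_{l=0}^{k-1}(x-x_l),\qquad q_k(y)=\E\prod_{l=0}^{k-1}(y-x_l^\theta),
\end{equation}
taken over the ensemble with $k$ points. For $p_k$ we allow the general ensemble (\ref{multi}), while $q_k$ refers to (\ref{MB}).

The main result of Forrester and Ipsen \cite{FI} is the explicit solution of these models. It consists of the following, each of which is proved here:
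\begin{itemize}
\item the normalisations $Z_N(\gamma)$ and $Z_N$ (Corollary \ref{cor:Z});
\item the constants $h_k$ in the biorthogonality of $p_k$ and $q_k$ (Proposition \ref{prop:h});
\item the polynomials $q_k$, and the polynomials $p_k$ for general $\gamma$ (Propositions \ref{prop:q} and \ref{prop:p});
\item the reduction to the above of the generalised Gaussian, symmetric Jacobi and Cauchy ensembles on the whole line (Propositions \ref{prop:lineZ} and \ref{prop:linepq}).
\end{itemize}

We evaluate just one multiple integral, namely
\begin{equation}\label{I}
I_N(\gamma)=\int\Delta(\x)\prod_{l=0}^{N-1}x_l^{\gamma_l}u(x_l)\,dx_l ,\qquad I_0=1.
\end{equation}
In Section \ref{S2} it is seen to be a Vandermonde determinant with rescaled rows and columns. In Section \ref{S3} the biorthogonal system is read off from it. The coefficients of $q_k$ come from deleting one exponent from $(\gamma_0,\dots,\gamma_k)$, and the moments of $p_k$ come from adjoining one exponent to $(\gamma_0,\dots,\gamma_{k-1})$.

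\subsection{Context and earlier derivations}

The ensembles (\ref{MB}) go back to Muttalib \cite{Mu} and Borodin \cite{Bo}. Matrix models for the Laguerre and Jacobi cases of (\ref{multi}) are given in \cite{Ch,FW}. In \cite{FI} the normalisations are obtained from the Selberg--Jack integral \cite{Ka}, a limit of it and a Jacobi prime companion, with Carlson's theorem used to reach non-integer exponents. The polynomial $p_k$ then appears as a sum over subsets. This is reduced by a recurrence in the number of variables, separately for each weight and after a change of variables for two of them.

Parts of the result have shorter proofs, and we borrow from them. Rosengren \cite{Ro} describes an elementary evaluation of the Selberg integral with a squared product of differences, using the beta integral and a Vandermonde determinant. Proposition \ref{prop:I} applies that idea to arbitrary exponents and to the three weights together. A normalisation of the same product shape holds for the ensembles of derivative type of Claeys and Zhang \cite{CZ}.

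For equally spaced exponents the polynomials are found in Konhauser \cite{Ko} and Carlitz \cite{Ca} (Laguerre), in Madhekar and Thakare \cite{MT} (Jacobi), and more recently in G\"uldo\u{g}an Lekesiz \cite{GL} (Jacobi prime). Once both formulas are known, biorthogonality can be checked directly, as is done for integer $\theta$ in \cite{GL}. One integrates a triple sum term by term, collapses two of the sums by an interpolation identity of Carlitz, and evaluates the remaining alternating sum. To identify the result with (\ref{pq}) one also needs Heine's formula and the leading coefficients. Our basis $x^\nu\sigma(x)^{k-\nu}$ is the one visible in these formulas, and the last step in the proof of Proposition \ref{prop:p} is Carlitz's identity, that is, Newton interpolation.

General exponents belong to the theory of Iserles and N{\o}rsett \cite{IN} and to that of multiple orthogonal polynomials. In the latter setting, Branquinho, D\'iaz, Foulqui\'e-Moreno, Ma\~nas and Wolfs \cite{BDFMW} treat the Laguerre and Jacobi weights with the Mellin transform, its inverse and the residue theorem. Their Proposition 3.10 corresponds to the Jacobi case of our Lemma \ref{lem:adjoin}.

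Thus the formulas and the individual tools are known. The simplification lies in the common form (\ref{euler}) of the three Euler integrals, and in using the normalisation a second time, with one more variable, to obtain $p_k$. That one step gives the moments of $p_k$ with the correct constant, its orthogonality and the value of $h_k$. No formula has to be supplied in advance, and there is no hypergeometric summation, leading coefficient calculation, contour integral or analytic continuation.

\section{Euler integrals and normalisation}\label{S2}

\subsection{A common form for the three weights}

Write $(z)_\nu=z(z+1)\cdots(z+\nu-1)$, and set
\[
m_n(s)=\frac{\Gamma(s+1)}{g(s+n)},\qquad -1<s<\beta-n .
\]
This is a positive function. For integers $0\le\nu\le k$ and $-1<s<\beta-k-1$ we have
\begin{equation}\label{euler}
\int x^s\cdot x^\nu\sigma(x)^{k-\nu}\,u(x)\,dx=g(k-\nu)\,m_{k+1}(s)\,(s+1)_\nu .
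\end{equation}
Indeed, by Euler's gamma and beta integrals the left-hand side is $\Gamma(s+\nu+1)=\Gamma(s+1)(s+1)_\nu$ multiplied by
\[
1,\qquad \frac{\Gamma(b+1+k-\nu)}{\Gamma(b+s+k+2)},\qquad \frac{\Gamma(\beta-s-k-1)}{\Gamma(\beta-k+\nu)}
\]
in the three cases of (\ref{table}), and each of these is $g(k-\nu)/g(s+k+1)$.

The polynomial $x^\nu\sigma(x)^{k-\nu}$ has degree at most $k$ and lowest term $x^\nu$. The polynomial $(s+1)_\nu$ has highest term $s^\nu$. So for $\nu=0,\dots,k$ each family is a basis of the polynomials of degree at most $k$, related to the monomials by a triangular matrix with unit diagonal.

\begin{prop}\label{prop:I}
For any $\gamma_0,\dots,\gamma_{N-1}\in(-1,\beta-N)$, distinct or not,
\begin{equation}\label{Ival}
I_N(\gamma)=\Delta(\gamma)\prod_{l=0}^{N-1}g(l)\,m_N(\gamma_l).
\end{equation}
\end{prop}

\begin{proof}
By the triangularity just noted, with $l,\nu=0,\dots,N-1$,
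\[
\Delta(\x)=\det\big[x_l^\nu\sigma(x_l)^{N-1-\nu}\big],\qquad \Delta(\gamma)=\det\big[(\gamma_l+1)_\nu\big].
\]
Row $l$ of the first determinant involves only $x_l$, so (\ref{I}) can be integrated row by row. By (\ref{euler}) the result is $\det[g(N-1-\nu)\,m_N(\gamma_l)\,(\gamma_l+1)_\nu]$. Taking out the row and column factors leaves the second determinant.
\end{proof}

\subsection{Ensembles on the half-line}

We use the usual symmetrisation rule: if $A(\x)$ is antisymmetric, then
\begin{equation}\label{sym}
\int A(\x)\det[f_i(x_l)]_{i,l=0}^{N-1}\,d\x=N!\int A(\x)\prod_{l=0}^{N-1}f_l(x_l)\,d\x,
\end{equation}
because the $N!$ terms of the determinant contribute equally after the variables are relabelled. For the classical weights, our hypotheses will make every integrand a finite linear combination of products of factors $x_l^tu(x_l)$ with $-1<t<\beta-1$. All the integrals therefore converge absolutely.

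\begin{corollary}\label{cor:Z}
For distinct $\gamma_0,\dots,\gamma_{N-1}\in(-1,\beta-N)$, the function (\ref{multi}) is a PDF, with
\begin{equation}\label{Zgamma}
Z_N(\gamma)=N!\,I_N(\gamma)=N!\,\Delta(\gamma)\prod_{l=0}^{N-1}\frac{\Gamma(\gamma_l+1)\,g(l)}{g(\gamma_l+N)}.
\end{equation}
In particular, if $a+\theta(N-1)<\beta-N$, the ensemble (\ref{MB}) with $w(x)=x^au(x)$ has
\begin{equation}\label{ZMB}
Z_N=\theta^{N(N-1)/2}\prod_{l=0}^{N-1}\frac{(l+1)!\;\Gamma(a+\theta l+1)\,g(l)}{g(a+\theta l+N)}.
\end{equation}
\end{corollary}

\begin{proof}
Formula (\ref{Zgamma}) follows from (\ref{sym}) and (\ref{Ival}). For $\gamma_l=a+\theta l$ we have $\Delta(\gamma)=\prod_{l=0}^{N-1}\theta^l\,l!$, which gives (\ref{ZMB}).

Non-negativity is a classical fact. A non-trivial combination of $N$ distinct real powers has at most $N-1$ positive zeros: divide by one of the powers, differentiate, and use Rolle's theorem and induction. Hence $\det[x_l^{\gamma_i}]$ does not vanish on the connected set where $0<x_0<\dots<x_{N-1}$ and $\gamma_0<\dots<\gamma_{N-1}$. It is positive when $\gamma_i=i$, and so is positive throughout this set. Since (\ref{multi}) is symmetric in $\x$ and in $\gamma$, it is non-negative.
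\end{proof}

\subsection{Ensembles on the whole line}

For real $x$ interpret $x^\theta$ as $(\sgn x)|x|^\theta$. Then (\ref{MB}) makes sense on $\R^N$ for any weight $w\ge0$ with $0<\int(1+|x|)^{(N-1)(1+\theta)}w(x)\,dx<\infty$. Write $Z_N[w]$ for its normalisation, with $Z_0[w]=1$, and put
\[
\langle P,Q\rangle_w=\int P(x)\,Q(x^\theta)\,w(x)\,dx .
\]
Weights on the half-line are included by extending them by zero. The rule (\ref{sym}) and integration row by row give Andr\'eief's formula
\begin{equation}\label{gram}
Z_N[w]=N!\,\det\big[\langle x^i,x^j\rangle_w\big]_{i,j=0}^{N-1}.
\end{equation}

Now let $w$ be even, and define two weights on $y>0$ by
\[
w_0(y)=y^{-1/2}w(\sqrt y),\qquad w_1(y)=y^{\theta/2}w(\sqrt y).
\]
For $r,r'\in\{0,1\}$ we have
\begin{equation}\label{parity}
\big\langle x^rP(x^2),\,x^{r'}Q(x^2)\big\rangle_w=\delta_{rr'}\,\langle P,Q\rangle_{w_r},
\end{equation}
whenever both polynomials on the left have degree less than $N$. For $r\ne r'$ the integrand is odd, and for $r=r'$ one substitutes $y=x^2$.

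\begin{prop}\label{prop:lineZ}
For even $w$ as above, and with $N_0=\lceil N/2\rceil$ and $N_1=\lfloor N/2\rfloor$,
\[
Z_N[w]=\frac{N!}{N_0!\,N_1!}\,Z_{N_0}[w_0]\,Z_{N_1}[w_1].
\]
\end{prop}

\begin{proof}
List the even indices before the odd ones in both the rows and the columns of (\ref{gram}). By (\ref{parity}) the matrix becomes block diagonal, and its two blocks are the matrices (\ref{gram}) for $w_0$ and $w_1$.
\end{proof}

The generalised Gaussian, symmetric Jacobi and Cauchy weights are $w(x)=|x|^{2c}u(x^2)$, with $u$ from (\ref{table}). For them
\begin{equation}\label{linew}
w_0(y)=y^{c-1/2}u(y),\qquad w_1(y)=y^{c+\theta/2}u(y),
\end{equation}
so both factors are given by (\ref{ZMB}). The condition on $w$ reads $c>-1/2$ and $2c+1+(N-1)(1+\theta)<2\beta$, and it implies the hypothesis of (\ref{ZMB}) for each non-empty block.

\begin{remark}
This is the argument of \cite{FI}. In the arXiv version of that paper, $w(x^{\theta/2})$ in the statement should read $w(x^{1/2})$, and the binomial factor should be kept in the three special cases.
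\end{remark}

\section{Euler integrals and biorthogonal systems}\label{S3}

We now turn to the averages (\ref{pq}). The key point is that the argument of $p_k$ can be treated as one more integration variable in (\ref{I}).

\begin{lemma}\label{lem:adjoin}
Let $\gamma_0,\dots,\gamma_{k-1}\in(-1,\beta-k-1)$ be distinct. For every $s$ in the same interval,
\begin{equation}\label{mellin}
\int x^sp_k(x)\,u(x)\,dx=\frac{I_{k+1}(\gamma,s)}{I_k(\gamma)}
=\kappa_k\,m_{k+1}(s)\prod_{l=0}^{k-1}(s-\gamma_l),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_k=g(k)\prod_{l=0}^{k-1}\frac{g(\gamma_l+k)}{g(\gamma_l+k+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta(\x)\prod_l(x-x_l)=\Delta(\x,x)$, the rule (\ref{sym}) gives
\[
p_k(x)=\frac1{I_k(\gamma)}\int\Delta(\x,x)\prod_{l=0}^{k-1}x_l^{\gamma_l}u(x_l)\,dx_l .
\]
Multiplying by $x^su(x)$ and integrating proves the first equality. The second is (\ref{Ival}).
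\end{proof}

The factors of the product in (\ref{kappa}) are elementary: $g(t+1)/g(t)$ equals $1$, $b+1+t$ and $\beta-1-t$ in the three cases.

\subsection{Biorthogonality and its constants}

\begin{prop}\label{prop:h}
Let $w(x)=x^au(x)$ and $\gamma_l=a+\theta l$, with $\gamma_{N-1}<\beta-N$. For $0\le j,k\le N-1$,
\begin{equation}\label{h}
\int p_k(x)\,q_j(x^\theta)\,w(x)\,dx=h_k\,\delta_{jk},\qquad h_k=\theta^k\,k!\;\kappa_k\,m_{k+1}(\gamma_k).
\end{equation}
\end{prop}

\begin{proof}
The function $x^aq_j(x^\theta)$ is $x^{\gamma_j}$ plus a combination of the $x^{\gamma_i}$ with $i<j$. For $j\le k$ the claim is therefore (\ref{mellin}) at $s=\gamma_0,\dots,\gamma_j$.

For $j>k$ it is enough to show that $q_j(x^\theta)$ is orthogonal to $x^i$ for $i<j$. Call the integration variable $x_j$, and apply (\ref{sym}) to the factor $\Delta(\x)$ in the average defining $q_j$. This gives
\[
\int x_j^i\,q_j(x_j^\theta)\,w(x_j)\,dx_j
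=\frac{j!}{Z_j}\int\Delta(x_0^\theta,\dots,x_j^\theta)\;x_0^0x_1^1\cdots x_{j-1}^{j-1}\,x_j^i\prod_{l=0}^{j}w(x_l)\,dx_l .
\]
The integrand changes sign when $x_i$ and $x_j$ are exchanged, so the integral is zero.
\end{proof}

Written out for the three weights, the constants are
\begin{align*}
h_k^{\rm L}&=\theta^k\,k!\,\Gamma(a+\theta k+1),\\
h_k^{\rm J}&=h_k^{\rm L}\,\frac{\Gamma(b+k+1)}{\Gamma(a+b+(\theta+1)k+2)}\prod_{l=0}^{k-1}\frac1{a+b+k+1+\theta l},\\
h_k^{\rm Jp}&=h_k^{\rm L}\,\frac{\Gamma(\beta-a-(\theta+1)k-1)}{\Gamma(\beta-k)}\prod_{l=0}^{k-1}\frac1{\beta-a-k-1-\theta l}.
\end{align*}

\begin{remark}
These agree with the arXiv version of \cite{FI} apart from a misprint there in $h_k^{\rm J}$. With $z=(k+a+b+1)/\theta$, the factor $\Gamma(k+1+z)$ should read $\Gamma(k+z)$. The case $k=0$, which is the beta integral, confirms this.
\end{remark}

\subsection{The polynomials of q-type}

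\begin{prop}\label{prop:q}
Let $w(x)=x^au(x)$ and $a+\theta k<\beta-k$. Then
\begin{equation}\label{q}
q_k(y)=\sum_{j=0}^k(-1)^{k-j}\binom kj
\frac{\Gamma(a+\theta k+1)}{\Gamma(a+\theta j+1)}\,
\frac{g(a+\theta j+k)}{g(a+\theta k+k)}\;y^j .
\end{equation}
\end{prop}

\begin{proof}
Put $\gamma_l=a+\theta l$, and let $\gamma^{(j)}$ be the list $(\gamma_0,\dots,\gamma_k)$ with $\gamma_j$ deleted. Expand the Vandermonde determinant $\Delta(\x^\theta,y)=\Delta(\x^\theta)\prod_l(y-x_l^\theta)$ along the row containing $y$. The minor of $y^j$, multiplied by $\prod_lx_l^a$, is the determinant in (\ref{multi}) with exponents $\gamma^{(j)}$. Hence
\[
q_k(y)=\sum_{j=0}^k(-1)^{k-j}\frac{Z_k(\gamma^{(j)})}{Z_k(\gamma^{(k)})}\,y^j .
\]
Deleting $\gamma_j$ divides $\Delta(\gamma_0,\dots,\gamma_k)\prod_{l=0}^km_k(\gamma_l)$ by $\theta^kj!\,(k-j)!\,m_k(\gamma_j)$. By (\ref{Zgamma}) the ratio of normalisations is thus $\binom kj m_k(\gamma_k)/m_k(\gamma_j)$, as required.
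\end{proof}

\begin{remark}
The same expansion is carried out in \cite{FI} in the language of Schur polynomials.
\end{remark}

\subsection{The polynomials of p-type}

\begin{prop}\label{prop:p}
Let $\gamma_0,\dots,\gamma_{k-1}\in(-1,\beta-k-1)$ be distinct. With $\kappa_k$ as in (\ref{kappa}),
\begin{equation}\label{p}
p_k(x)=\kappa_k\sum_{\nu=0}^k\frac{x^\nu\sigma(x)^{k-\nu}}{g(k-\nu)}
\sum_{j=0}^\nu\frac{(-1)^{k-j}}{j!\,(\nu-j)!}\prod_{l=0}^{k-1}(\gamma_l+j+1).
\end{equation}
For the ensemble (\ref{MB}), where $\gamma_l=a+\theta l$, the last product equals $\theta^k\big((a+j+1)/\theta\big)_k$.
\end{prop}

\begin{proof}
The polynomials $x^\nu\sigma(x)^{k-\nu}$ form a basis, so we may write
\[
p_k(x)=\kappa_k\sum_{\nu=0}^kc_\nu\,\frac{x^\nu\sigma(x)^{k-\nu}}{g(k-\nu)} .
\]
Insert this in (\ref{mellin}), integrate by (\ref{euler}), and cancel $\kappa_k\,m_{k+1}(s)$. All dependence on the weight disappears, leaving
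\[
\sum_{\nu=0}^kc_\nu\,(s+1)_\nu=\prod_{l=0}^{k-1}(s-\gamma_l)=:f(s).
\]
These two polynomials agree on an interval, and so for all $s$. At $s=-1-j$, with $j=0,1,2,\dots$, the symbol $(s+1)_\nu$ equals $(-1)^\nu j!/(j-\nu)!$ if $\nu\le j$ and zero otherwise. Therefore
\[
\sum_{j\ge0}f(-1-j)\frac{(-t)^j}{j!}=e^{-t}\sum_{\nu=0}^kc_\nu t^\nu .
\]
Multiplying by $e^t$ and comparing coefficients gives
\[
c_\nu=\sum_{j=0}^\nu\frac{(-1)^jf(-1-j)}{j!\,(\nu-j)!},
\]
which is the inner sum in (\ref{p}).
\end{proof}

\begin{remark}
The three rows of (\ref{table}) turn (\ref{p}) into the three multi-parameter formulas of \cite{FI}. In the Jacobi prime case $1/g(k-\nu)=\Gamma(\beta-k+\nu)$. The arXiv version of \cite{FI} has this factor in its multi-parameter formula, but misprints it as $\Gamma(\beta-k-\nu)$ after specialising the exponents.
\end{remark}

It remains to pass to the whole line. For any weight admitted in (\ref{gram}), the leading principal minors $Z_n[w]/n!$ are positive, because $x\mapsto x^\theta$ is strictly increasing. Gaussian elimination therefore gives unique monic polynomials $p_n(x;w)$ and $q_n(x;w)$ of each degree $n<N$ that are biorthogonal for $\langle\cdot,\cdot\rangle_w$. Write $h_n[w]$ for their constants. For a classical weight on the half-line, Proposition \ref{prop:h} identifies them with the polynomials and constants found above.

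\begin{prop}\label{prop:linepq}
Let $w$ be as in Proposition \ref{prop:lineZ}. For $r\in\{0,1\}$ and $2k+r<N$,
\[
p_{2k+r}(x;w)=x^rp_k(x^2;w_r),\qquad q_{2k+r}(x;w)=x^rq_k(x^2;w_r),\qquad h_{2k+r}[w]=h_k[w_r].
\]
For $w(x)=|x|^{2c}u(x^2)$ the right-hand sides are given by (\ref{p}), (\ref{q}) and (\ref{h}), with $a=c-1/2$ when $r=0$ and $a=c+\theta/2$ when $r=1$.
\end{prop}

\begin{proof}
The polynomials on the right are monic of degree $2k+r$. By (\ref{parity}) they are biorthogonal for $\langle\cdot,\cdot\rangle_w$ with the stated constants, so uniqueness gives the first assertion. The second follows from (\ref{linew}).
\end{proof}

\begin{remark}
This reduction is the one used in \cite{FI}. For the generalised Gaussian weight it appears earlier in \cite{TM,Bo}.
\end{remark}

\end{document}
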